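\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\SB}{\textsc{\#Swap-Bribery}}
\newcommand{\CS}{\textsc{\#ColSub}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\fpt}{\mathrm{FPT}}
\newcommand{\sharpp}{\#\mathrm{P}}
\newcommand{\sharpw}{\#\mathrm{W}[1]}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\score}{score}

\title{Counting Swap Briberies Under All Scoring Rules:\\
Few Swaps Are Hard, Few Candidates Are Easy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that \SB{} with unit prices is $\sharpw$-hard with respect to the
number of swaps under every nontrivial scoring rule, and fixed-parameter
tractable with respect to the number of candidates. With unary prices, the
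latter parameterization becomes $\sharpw$-hard as well. The hardness for the
number of swaps was known for Plurality. The case of Borda and the
parameterization by the number of candidates were left open by Boehmer,
Bredereck, Faliszewski, and Niedermeier.
\end{abstract}

\section{Introduction}

Suppose that a jury awards a prize by ranking the nominees and adding up
points for their positions. After the ceremony, it turns out that the ballots
were copied by hand and that, here and there, two neighboring names were
transposed. Should the winner be worried? One way to answer is to consider
all elections that are $r$ such transpositions away from the recorded one and
to count those that he or she wins. This is the \SB{} problem, which Boehmer,
Bredereck, Faliszewski, and Niedermeier~\cite{BBFN} proposed as a measure of
the robustness of winners.

Their first theorem says that, under Plurality, the problem is $\sharpp$-hard
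and $\sharpw$-hard for the parameter~$r$. The proof relies on the fact that
most swaps do not affect Plurality scores, so a buffer of dummy candidates
can rule out all unintended changes. Under Borda, every swap in every vote
moves a point, and they left this case open. They also left open the
complexity for the number of candidates, which is small in a typical
election.

We answer both questions for all scoring rules at once. For the first one, we
let the unintended swaps happen and make their contributions cancel. For the
second one, we adapt a recurrence that Harvey~\cite{Harvey} designed for
counting points on algebraic varieties.

\subsection{Main Contributions}

Let $m$ be the number of candidates and $|I|$ the size of the input. Our
results are as follows (see also Table~\ref{tab:results}):
\begin{enumerate}
\item For every nontrivial scoring rule, Borda included, \SB{} with unit
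  prices is $\sharpp$-hard and $\sharpw$-hard for the swap radius. If the
  scores are polynomially bounded, then the problem is equivalent to counting
  colorful subgraphs with $\Theta(r)$ edges. This determines the best possible
  exponent of $|I|$, up to constant factors, in terms of that problem.
\item For unit prices, \SB{} is in $\fpt$ for the number of candidates. This
  holds for all scoring rules, and also for rules such as Copeland, Maximin,
  STV, and Kemeny. For Plurality and Borda the running time is
  $2^{O(m^2\log m)}|I|^{O(1)}$.
\item The previous result does not extend to unary prices. There, for every
  nontrivial scoring rule, the problem is $\sharpw$-hard for~$m$, although its
  decision variant is in $\fpt$~\cite{KKM}.
\end{enumerate}
One proof is deferred to the appendix.

\begin{table}[t]
\centering
\begin{tabular}{ll|cc|c}
\toprule
 & & \multicolumn{2}{c|}{Boehmer et al.~\cite{BBFN}} & this paper\\
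parameter & prices & Plurality & Borda & all nontrivial scoring rules\\
\midrule
$r$ & unit  & $\sharpw$-hard & open & $\sharpw$-hard (Theorem~\ref{thm:radius})\\
$m$ & unit  & open & open & $\fpt$ (Theorem~\ref{thm:fpt})\\
$m$ & unary & open & open & $\sharpw$-hard (Theorem~\ref{thm:prices})\\
\bottomrule
\end{tabular}
\caption{\label{tab:results}Complexity of \SB{} for the swap radius~$r$ and
for the number of candidates~$m$.}
\end{table}

\subsection{Related Work}

The closest work is that of Boehmer et al.~\cite{BBFN}. Besides the results
mentioned above, they treat the number of voters as a parameter, study
\textsc{\#Shift-Bribery}, and prove $\sharpp$-hardness for Borda. A follow-up
paper~\cite{BBFN2} applies their approach to real elections. Winning
probabilities under other models of uncertainty were studied by Hazon et
al.~\cite{Hazon}, Bachrach et al.~\cite{BBF}, Imber and Kimelfeld~\cite{IK},
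and Baumeister and Hogrebe~\cite{BH}. The last of these papers includes
$\sharpp$-hardness results for the closely related Mallows model, so we regard
the $\sharpp$-hardness part of Theorem~\ref{thm:radius} as a by-product. The
algorithms of~\cite{Hazon,BH} for a constant number of candidates take
polynomial time, with a degree that depends on~$m$.

The decision problem is due to Elkind et al.~\cite{EFS}. Its fixed-parameter
tractability for~$m$ was shown with integer programming by Dorn and
Schlotter~\cite{DS} and, for arbitrary prices, by Knop et al.~\cite{KKM}.
Counting the solutions of such programs~\cite{Barvinok,Dadush} does not
directly give the numbers that we need. A solution only says \emph{how many}
voters of each type make each change, so it has to be weighted by a product of
multinomial coefficients.

Our reductions use interpolation, which goes back to Valiant~\cite{Val2}, and
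signed combinations of gadgets, in the spirit of Curticapean and
Xia~\cite{CX}. The proof of Theorem~\ref{thm:converse} follows the usual
passage from subgraphs to homomorphisms~\cite{CDM}, and that of
Theorem~\ref{thm:prices} uses Behrend's convexity argument~\cite{Behrend}. The
key idea of our algorithm is Harvey's deformation
recurrence~\cite[Theorem~4.1]{Harvey} for a power of one polynomial. We extend
it to products of powers with different exponents.

Reductions from colorful subgraph problems have customarily been turned into
lower bounds under the Exponential Time Hypothesis~\cite{Marx,CDNW}.
Refutations of this hypothesis were announced recently (see~\cite{MIT}), and
none of our statements depends on it. Instead, we record how our reductions
change the parameters.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$ and $\NN=\{0,1,\dots\}$. For an integer vector
$w$, we let $|w|$ be the sum of its entries and $x^w=\prod_j x_j^{w_j}$. The
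coefficient of $x^w$ in a (Laurent) polynomial $F$ is denoted by $F[w]$.
\medskip

\noindent\textbf{Elections and Scoring Rules.}\quad
An election has a set $C$ of $m$ candidates and a list of $n$ votes, each a
linear order over~$C$. We write $v(i)$ for the candidate at position $i$ of
vote~$v$. A \emph{scoring rule} assigns to each $m$ a vector of integers
$\alpha_1\ge\dots\ge\alpha_m\ge0$, computable in time polynomial in~$m$. Each
vote $v$ gives $\alpha_i$ points to $v(i)$, and all candidates with the highest
total win. Plurality uses $(1,0,\dots,0)$ and Borda uses $(m-1,\dots,1,0)$.

A rule is \emph{nontrivial} if $\alpha_1>\alpha_m$ for all sufficiently
large~$m$. It has \emph{polynomial scores} if $\alpha_1\le m^{O(1)}$. It is
\emph{pure}~\cite{BD} if each vector arises from the previous one by inserting
an entry. Thus a pure rule is nontrivial unless all its vectors are constant.
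\medskip

\noindent\textbf{Swap Bribery.}\quad
Each voter $v$ has a price $\pi_v(c,d)\in\NN$ for moving $c$ behind~$d$. The
cost of turning $v$ into a vote $u$ is the sum of $\pi_v(c,d)$ over all pairs
such that $c$ precedes $d$ in $v$ but not in~$u$. This is the cost of a
cheapest sequence of adjacent swaps that leads from $v$ to~$u$~\cite{EFS}.

In $\calR$~\SB{} we are given an election $E$, the prices, a candidate $p$,
and a budget~$r$. The task is to count the elections that are obtained from $E$
at total cost exactly $r$ and in which $p$ wins under~$\calR$. Prices are
always encoded in unary. For \emph{unit prices}, the cost is the swap distance
$d_{\mathrm{sw}}$, we call $r$ the \emph{swap radius}, and $R(E,r)$ is the set
of elections at distance $r$ from~$E$. The size of this set is computable in
polynomial time~\cite{BBFN}.
\medskip

\noindent\textbf{Counting Complexity.}\quad
All hardness results are under Turing reductions. Counting the perfect
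matchings of a bipartite graph is $\sharpp$-hard~\cite{Val1}. In \CS{} we are
given a pattern graph $H$ without isolated vertices and a host graph $G$ whose
vertices are partitioned into classes $V_h$, $h\in V(H)$. We count the
\emph{colorful copies} of~$H$, that is, the ways to choose one vertex from each
class so that the vertices chosen for the ends of each edge of $H$ are
adjacent. For $H=K_k$ this is the problem of counting multicolored
$k$-cliques, the standard colored form of a $\sharpw$-complete
problem~\cite{FG}. The general problem reduces to this case by completely
joining the classes of nonadjacent pattern vertices.

\section{Algorithms and Complexity Results}\label{sec:results}

We first consider the swap radius and then the number of candidates. In all
reductions, we add dummy candidates, if necessary, so that $m\ge7$ and the
scoring vector is not constant. We then fix a position $j$ with
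\[
g:=\alpha_j-\alpha_{j+1}>0 .
\]
A list of votes is \emph{balanced} if it gives all candidates the same score.
For example, the $m$ cyclic shifts of any vote are balanced. This gives the
following standard way of setting scores.

\begin{lemma}\label{lem:scores}
Let $p,z\in C$ be distinct, and let $t_c$, $c\in C\setminus\{z\}$, be
unary-encoded integers with $t_p=0$. In polynomial time, we can extend any list
of votes so that $\score(c)=\score(p)-g\,t_c$ for all $c\ne z$, and
$\score(z)\le\score(p)$.
\end{lemma}
\begin{proof}
Add the other $m-1$ cyclic shifts of each vote, so that the list is balanced.
To transfer $g$ points from $z$ to $c$, take a vote with $z$ and $c$ at
positions $j$ and $j+1$, add its $m$ cyclic shifts, and swap $z$ and $c$ in
that one vote. With $K=\max_c t_c\ge0$, do this $K-t_c$ times for each
$c\ne z$.
\end{proof}

\subsection{Parameterization by the Swap Radius}

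We begin with the generalization of \cite[Theorem~1]{BBFN} to all scoring
rules.

\begin{theorem}\label{thm:radius}
For every nontrivial scoring rule $\calR$, the problem $\calR$~\SB{} with unit
prices is $\sharpp$-hard, and it is $\sharpw$-hard when parameterized by the
swap radius. More precisely, if $H$ is connected, contains a cycle, and has $r$
edges, then the colorful copies of $H$ in $G$ can be counted in time
$2^r(|G|+r)^{O(1)}$ using queries of polynomial size and swap radius
exactly~$r$.
\end{theorem}

The proof goes through an algebraic problem that does not mention the rule.
Given variables $y_c$ and integer thresholds $t_c$, let $\Lambda_t$ be the
linear map on Laurent polynomials defined by
\[
\Lambda_t(y^\delta)=
\begin{cases}1&\text{if $\delta_c\le t_c$ for all $c$,}\\
0&\text{otherwise.}\end{cases}
\]
For a loopless digraph $D$ with vertex set $X$, two further elements $\bar a$
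and $\bar b$, and thresholds $t$ on $X\cup\{\bar a,\bar b\}$, put
\[
L_D=\sum_{(a,b)\in D}\bigl(y_a^{-1}-y_{\bar a}^{-1}\bigr)
\bigl(y_b-y_{\bar b}\bigr),
\]
where the sum is over the arcs of~$D$.

\begin{lemma}\label{lem:signed}
Let $\calR$ be a nontrivial scoring rule. Given $D$, and given $t$ and $r\ge1$
in unary, we can compute $\Lambda_t(L_D^r)$ in polynomial time using $(r+1)^2$
queries to $\calR$~\SB{} with unit prices and swap radius~$r$.
\end{lemma}
\begin{proof}
The candidates are $X\cup\{\bar a,\bar b,p,z\}$ and the dummies. Set $t_c=0$
for $p$ and for the dummies. Let $E_0$ be the election obtained by applying
Lemma~\ref{lem:scores} to an arbitrary single vote, and let $\sigma\in\ZZ^C$ be
its vector of scores.

Take a variable $x_c$ for each candidate and put $y_c=x_c^{\,g}$. Let $W$ be
the linear map with $W(x^\delta)=1$ if $p$ has a largest entry in
$\sigma+\delta$, and $W(x^\delta)=0$ otherwise. By the choice of $\sigma$,
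\begin{equation}\label{eq:W}
W(y^\delta)=\Lambda_t(y^\delta)\quad
\text{whenever $\delta$ is supported on $X\cup\{\bar a,\bar b\}$.}
\end{equation}

For a vote $v$, let $\sigma(v)\in\ZZ^C$ list the points that it awards, and let
\[
f_v=\sum_u q^{d_{\mathrm{sw}}(v,u)}x^{\sigma(u)-\sigma(v)},
\]
where $u$ ranges over all votes. Then $f_v=1+q\,\ell_v+O(q^2)$, where
\begin{equation}\label{eq:ell}
\ell_v=\sum_{i=1}^{m-1}
\bigl(x_{v(i+1)}/x_{v(i)}\bigr)^{\alpha_i-\alpha_{i+1}} .
\end{equation}
For a list of votes $B$, write $f_B=\prod_{v\in B}f_v$ and
$\ell_B=\sum_{v\in B}\ell_v$.

\paragraph{Step 1: Isolating single swaps.}
Let $B$ be a balanced list. For $\lambda\in\NN$, consider $E_0$ together with
$\lambda$ copies of~$B$. These copies add the same number to all scores. Hence
the answer for this election and radius $r$ is the coefficient of $q^r$ in
\[
W\bigl(f_{E_0}f_B^{\lambda}\bigr)
=\sum_{i\ge0}\binom{\lambda}{i}\,W\bigl(f_{E_0}(f_B-1)^i\bigr),
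\]
where $W$ acts on the coefficient of each power of~$q$. We have
$f_B-1=q\,\ell_B+O(q^2)$ and $f_{E_0}=1+O(q)$. So only the terms with $i\le r$
contribute, and the term with $i=r$ contributes
$\binom{\lambda}{r}W(\ell_B^r)$. The answer is therefore a polynomial in
$\lambda$ of degree at most~$r$, in which $\lambda^r$ has coefficient
$W(\ell_B^r)/r!$. The queries for $\lambda=0,\dots,r$ give us $W(\ell_B^r)$.

\paragraph{Step 2: Subtracting votes.}
Let $V^+$ and $V^-$ be two lists of votes that give each candidate the same
score as the other list does. Append to both of them the other $m-1$ cyclic
shifts of each vote in~$V^-$. The resulting lists $B^+$ and $B^-$ are both
balanced. For $\tau=0,\dots,r$, apply Step~1 to $B^+$ together with $\tau$
copies of~$B^-$. This gives $r+1$ values of
$W\bigl((\ell_{B^+}+\tau\ell_{B^-})^r\bigr)$, which is a polynomial in $\tau$
of degree at most~$r$. Evaluating it at $\tau=-1$, we obtain
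$W\bigl((\ell_{V^+}-\ell_{V^-})^r\bigr)$.

\paragraph{Step 3: Encoding the arcs.}
As $m\ge7$, at least three positions lie outside $\{j-1,j,j+1,j+2\}$. Two of
them, say $j'$ and $j''$, are not adjacent. For each arc $(a,b)$, take a vote
$v$ that has $a$, $b$, $\bar a$, $\bar b$ at positions $j$, $j+1$, $j'$, $j''$,
respectively. Let $v^a$ be $v$ with $a$ and $\bar a$ exchanged, let $v^b$ be
$v$ with $b$ and $\bar b$ exchanged, and let $v^{ab}$ be $v$ with both
exchanges. Put $v$ and $v^{ab}$ into $V^+$, and put $v^a$ and $v^b$
into~$V^-$. Each candidate occupies the same positions in the two pairs, so
$V^+$ and $V^-$ are as Step~2 requires.

Consider the $i$-th term of~\eqref{eq:ell} in
$\ell_v-\ell_{v^a}-\ell_{v^b}+\ell_{v^{ab}}$. If $\{i,i+1\}$ is disjoint from
$\{j,j'\}$ or from $\{j+1,j''\}$, then one of the two exchanges leaves this
term unchanged, and its four occurrences cancel. By the choice of $j'$ and
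$j''$, only $i=j$ remains. It contributes
\[
\frac{y_b}{y_a}-\frac{y_b}{y_{\bar a}}-\frac{y_{\bar b}}{y_a}
+\frac{y_{\bar b}}{y_{\bar a}}
=\bigl(y_a^{-1}-y_{\bar a}^{-1}\bigr)\bigl(y_b-y_{\bar b}\bigr).
\]
Thus $\ell_{V^+}-\ell_{V^-}=L_D$. Step~2 computes $W(L_D^r)$, which equals
$\Lambda_t(L_D^r)$ by~\eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
For $\sharpp$-hardness, take a bipartite graph with sides $U$ and $U'$, both of
size~$r$, and let $D$ be its orientation from $U$ to~$U'$. Set the thresholds to
$-1$ on $U$, to $1$ on $U'$, and to $0$ on $\bar a$ and~$\bar b$. Expand
$L_D^r$ into a sum of monomials, each coming from a sequence of $r$ arcs.

A monomial survives $\Lambda_t$ exactly if it contains $y_a^{-1}$ for every
$a\in U$, does not contain $y_{\bar b}$, and contains no $y_b$ twice. This means
that the arcs form a perfect matching and that each arc contributes its term
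$y_b/y_a$. So $\Lambda_t(L_D^r)$ is $r!$ times the number of perfect matchings,
and Lemma~\ref{lem:signed} computes it.

Now let $H$ be connected, with a cycle and with $r$ edges. Orient $H$ so that
each vertex $h$ has indegree $\iota(h)\ge1$. To this end, orient one cycle
cyclically, orient a forest that connects the other vertices to the cycle away
from it, and orient the remaining edges arbitrarily. For an arc $e=(h,h')$
of~$H$, let $D_e$ consist of the edges of $G$ between $V_h$ and $V_{h'}$,
directed towards~$V_{h'}$. For $S\subseteq E(H)$, let
$D_S=\bigcup_{e\in S}D_e$. All these digraphs have vertex set $V(G)$. Set
\[
t_c=\iota(h)-1\ \text{ for } c\in V_h,\qquad t_{\bar a}=t_{\bar b}=r .
\]
By inclusion and exclusion,
\[
\sum_{S\subseteq E(H)}(-1)^{r-|S|}L_{D_S}^r=r!\prod_{e\in E(H)}L_{D_e}.
\]
Hence $2^r$ applications of Lemma~\ref{lem:signed} give the number
$\Phi=\Lambda_t\bigl(\prod_e L_{D_e}\bigr)$. We claim that, up to a known sign,
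$\Phi$ is the number of colorful copies of~$H$.

The exponents of $y_{\bar a}$ and $y_{\bar b}$ never exceed $r$, so we may
replace these two variables by~$1$. Expanding the product, we get one term for
each choice of one arc from every~$D_e$. If $i_c$ chosen arcs enter $c$ and
$o_c$ chosen arcs leave $c$, then this term contributes
\[
\prod_{c\in V(G)}\Lambda_{t_c}(\psi_c),\qquad
\psi_c=(y_c-1)^{i_c}(y_c^{-1}-1)^{o_c},
\]
where $\Lambda_{t_c}$ sums the coefficients of all powers up to $y_c^{t_c}$.

If no chosen arc touches $c$, then its factor is $1$, because $t_c\ge0$.
Suppose that $c\in V_h$ is touched. Then the coefficients of $\psi_c$ sum to
zero, its top term is $(-1)^{o_c}y_c^{i_c}$, and $i_c\le\iota(h)=t_c+1$.
Therefore
\[
\Lambda_{t_c}(\psi_c)=
\begin{cases}0&\text{if } i_c<\iota(h),\\
-(-1)^{o_c}&\text{if } i_c=\iota(h).\end{cases}
\]
Exactly $\iota(h)\ge1$ chosen arcs enter the class~$V_h$. So the contribution
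is nonzero if and only if exactly one vertex of each class is touched, that is,
if and only if the chosen arcs form a colorful copy of~$H$. In that case the
contribution is $(-1)^{|V(H)|+r}$. This proves the claim. Taking $H=K_k$ with
$k\ge3$ gives $\sharpw$-hardness.
\end{proof}

If all scoring vectors are constant, then the answer is just $|R(E,r)|$. So for
pure scoring rules Theorem~\ref{thm:radius} is a full dichotomy.

Brute force solves our problem in time $|I|^{O(r)}$, and one may ask whether
the exponent can be made sublinear in~$r$. The next result shows that this is
not really a question about elections. Its proof is in the appendix.

\begin{theorem}\label{thm:converse}
Let $\calR$ be a scoring rule with polynomial scores. For some computable~$f$,
the problem $\calR$~\SB{} with unit prices can be solved in time
$f(r)|I|^{O(1)}$ using queries to \CS{} whose patterns have $O(r)$ edges.
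\end{theorem}

\begin{corollary}\label{cor:equiv}
Let $\calR$ be a nontrivial scoring rule with polynomial scores. Then
$\calR$~\SB{} with unit prices is $\sharpw$-equivalent for the parameter~$r$.
It has an algorithm with running time of the form $f(r)|I|^{o(r)}$ if and only
if \CS{} has one with running time of the form $f(k)|G|^{o(k)}$, where
$k=|E(H)|$.
\end{corollary}
\begin{proof}
The number of colorful copies is the product of these numbers over the
components of~$H$. Components that are trees are handled in polynomial time by
dynamic programming, and Theorem~\ref{thm:radius} handles the others. The
opposite direction is Theorem~\ref{thm:converse}.
\end{proof}

\subsection{Parameterization by the Number of Candidates}

We now turn to the positive result. Two voters have the same \emph{type} if
they have the same vote and the same prices. Dynamic programming over score
vectors takes time $(2n\alpha_1)^{O(m)}|I|^{O(1)}$. We show that the number of
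voters in the base can be replaced by the number of types.

\begin{theorem}\label{thm:fpt}
Let $\calR$ be a scoring rule and $A=\max(1,\alpha_1-\alpha_m)$. An instance of
$\calR$~\SB{} with $s$ voter types can be solved in time
\[
(2smA)^{O(m)}\,|I|^{O(1)} .
\]
In particular, for unit prices the problem is in $\fpt$ when parameterized
by~$m$. The running time is then $2^{m^{O(1)}}|I|^{O(1)}$, and it is
$2^{O(m^2\log m)}|I|^{O(1)}$ if $\calR$ has polynomial scores.
\end{theorem}

The answer will be read off from one coefficient of a product of powers of $s$
polynomials. This product has too many terms to be expanded. Following
Harvey~\cite{Harvey}, we start from a polynomial whose coefficients are known,
replace its factors one at a time, and maintain only a small window of
coefficients.

\begin{lemma}\label{lem:coeff}
Let $f_1,\dots,f_s\in\ZZ[x_1,\dots,x_d]$ be nonzero polynomials of total degree
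at most $D\ge1$, with coefficients of at most $\beta$ bits. Let
$n_1,\dots,n_s\in\{0,\dots,N\}$, where $N\ge1$, and let $a\in\NN^d$. The
coefficient of $x^a$ in $\prod_i f_i^{n_i}$ can be computed in time
$(2dsD)^{O(d)}(N+\beta)^{O(1)}$.
\end{lemma}
\begin{proof}
Put $\Delta=sD$. We may assume that $|a|\le N\Delta$, as otherwise the
coefficient is zero. Using a new variable $x_0$, make each $f_i$ homogeneous of
degree exactly~$D$. For $\ell\in[N]$, define
\[
I_\ell=\{i: n_i>N-\ell\},\qquad
Q_\ell=x_0^{D(s-|I_\ell|)}\prod_{i\in I_\ell}f_i,\qquad
F_\ell=Q_1\cdots Q_\ell,
\]
and let $F_0=1$. Each $Q_\ell$ is homogeneous of degree $\Delta$, and each
index $i$ belongs to exactly $n_i$ of the sets~$I_\ell$. Thus the desired
coefficient is $F_N[w]$, where $w=(N\Delta-|a|,a_1,\dots,a_d)$.

\paragraph{The recurrence.}
For $j=0,\dots,d$, let $\theta_j=x_j\,\partial/\partial x_j$. Since
$I_1\subseteq\dots\subseteq I_N$, we have
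$F_\ell=x_0^{e_0}\prod_{i\in I_\ell}f_i^{e_i}$ for known exponents $e_0$
and~$e_i$. By the product rule, $\theta_jF_\ell=R_{\ell,j}F_{\ell-1}$, where
\[
R_{\ell,j}=\varepsilon_j\,e_0\,Q_\ell
+\sum_{i\in I_\ell}e_i\,\frac{Q_\ell}{f_i}\,\theta_jf_i ,
\]
with $\varepsilon_0=1$ and $\varepsilon_j=0$ for $j>0$. This is a homogeneous
integer polynomial of degree $\Delta$ (possibly zero).

Let $\Gamma=x_0^\Delta+\dots+x_d^\Delta$ and $U_\ell=\Gamma^{N-\ell}F_\ell$, so
that $U_0=\Gamma^N$ and $U_N=F_N$. Fix $\ell\in[N]$ and put $k=N-\ell+1\ge1$.
Applying $\theta_j$ to the identity $Q_\ell U_{\ell-1}=\Gamma^kF_\ell$ gives
\[
\theta_j(Q_\ell U_{\ell-1})
=k\Delta\,x_j^\Delta\,U_\ell+R_{\ell,j}U_{\ell-1}.
\]
Let $\mathbf 1_j$ be the $j$-th unit vector. For any $z\in\ZZ^{d+1}$, comparing
the coefficients of $x^{z+\Delta\mathbf 1_j}$ yields
\begin{equation}\label{eq:rec}
k\Delta\,U_\ell[z]=\sum_{\substack{y\in\NN^{d+1}\\|y|=\Delta}}
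\bigl((z_j+\Delta)\,Q_\ell[y]-R_{\ell,j}[y]\bigr)\,
U_{\ell-1}[z+\Delta\mathbf 1_j-y].
\end{equation}

\paragraph{The window.}
Let
\[
Z=\{z\in\ZZ^{d+1}: |z|=N\Delta,\ z_j\le w_j+\Delta\text{ for all }j\}.
\]
This set contains~$w$. For $z\in Z$, the numbers $w_j+\Delta-z_j$ are
nonnegative and sum to $(d+1)\Delta$. Hence $|Z|\le((d+1)\Delta+1)^d$.

Let $z\in Z$. Since $|z|=|w|$, there is a $j$ with $z_j\le w_j$. For this~$j$,
all the vectors $z+\Delta\mathbf 1_j-y$ in~\eqref{eq:rec} belong to~$Z$. As
$k\Delta\ne0$, equation~\eqref{eq:rec} computes the coefficients of $U_\ell$ on
$Z$ from those of $U_{\ell-1}$ on~$Z$.

The initial values are explicit. We have $U_0[z]=N!/\prod_j(z_j/\Delta)!$ if
all $z_j$ are nonnegative multiples of $\Delta$, and $U_0[z]=0$ otherwise.
After $N$ rounds we obtain $U_N[w]$.

Each round, including the computation of $Q_\ell$ and $R_{\ell,j}$, takes
$(2d\Delta)^{O(d)}$ arithmetic operations. The coefficients of $U_\ell$ are
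bounded in absolute value by $(d+1)^N\prod_i\|f_i\|_1^N$, where $\|f_i\|_1$ is
the sum of the absolute values of the coefficients of~$f_i$. So all numbers
have $(dsDN\beta)^{O(1)}$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
We solve a slightly more general problem. Let $\lambda_1,\dots,\lambda_d$ map
votes to integers in $[-A,A]$, and let $b_1,\dots,b_d\in\{0,-1\}$. We compute,
for every $r$, the number $N_r$ of elections $(u_1,\dots,u_n)$ that are
obtained at cost $r$ and satisfy
\begin{equation}\label{eq:ineq}
\sum_{h=1}^n\lambda_j(u_h)\le b_j\qquad\text{for all } j\in[d].
\end{equation}
For a scoring rule, we take $d=m-1$ and one inequality for each candidate
$c\ne p$. Its function is the number of points that a vote gives to $c$ minus
the number that it gives to~$p$, and its right-hand side is~$0$.

Let $n_i$ be the number of voters of type~$i$, and let $\mathrm{cost}_i(u)$ be
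their cost of changing to the vote~$u$. Put $q=(m!)^n+1$ and
\[
f_i=\sum_u q^{\mathrm{cost}_i(u)}\prod_{j=1}^d x_j^{A+\lambda_j(u)},\qquad
F=\prod_{i=1}^s f_i^{n_i},\qquad a_j=nA+b_j .
\]
Each $f_i$ has degree at most $2dA$ and is found by enumerating the $m!$ votes.
Its coefficients have $|I|^{O(1)}$ bits, because the prices are unary.
Expanding $F$ voter by voter, we see that
\[
\sum_{\delta\le a}F[\delta]=\sum_r N_r\,q^r .
\]
Since $N_r<q$, the numbers $N_r$ are the base-$q$ digits of this sum.

To compute the sum, let $f_0=\prod_{j=1}^d(1-x_j)$. For $M\in\NN$, we have
\[
(Ff_0^M)[a]=\sum_{\delta\le a}F[\delta]\prod_{j=1}^d
(-1)^{a_j-\delta_j}\binom{M}{a_j-\delta_j}.
\]
The right-hand side is a polynomial in $M$ of degree at most $|a|\le dnA$. As
$(-1)^h\binom{-1}{h}=1$ for all $h\in\NN$, its value at $M=-1$ is the sum that
we need. We evaluate the polynomial at $M=0,\dots,|a|$ by
Lemma~\ref{lem:coeff}, applied to $f_0,f_1,\dots,f_s$, and interpolate. Apart
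from the enumeration of votes, this takes time $(2sdA)^{O(d)}|I|^{O(1)}$, and
the stated bound follows.

For unit prices we have $s\le m!$. Moreover, $A\le2^{m^{O(1)}}$, because the
scoring vector is computable in polynomial time.
\end{proof}

The proof uses only the linearity of~\eqref{eq:ineq}. Call a voting rule
\emph{linear} if, from $C$ and $p$, one can compute integer-valued functions
$\lambda_1,\dots,\lambda_d$ of a vote and a Boolean formula that tells whether
$p$ wins from the truth values of the inequalities $\sum_h\lambda_j(u_h)\le0$.
This is a computable form of the generalized scoring rules of Xia and
Conitzer~\cite{XC}; see also~\cite{DS}. Copeland, Maximin, Bucklin, Kemeny, and
STV (with a fixed tie-breaking order) are linear.

\begin{corollary}\label{cor:linear}
For every linear rule, the following are in $\fpt$ when parameterized by the
number of candidates:
\begin{enumerate}
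\item \SB{} with unit prices;
\item constructive and destructive \textsc{\#Shift-Bribery}~\cite{BBFN} with
  unit prices;
\item computing the probability that $p$ wins if each vote $v$ is independently
  replaced by $u$ with probability proportional to
  $\phi^{d_{\mathrm{sw}}(v,u)}$, for a given rational $\phi\in(0,1]$ (the
  Mallows model).
\end{enumerate}
\end{corollary}
\begin{proof}
The negation of $\sum_h\lambda_j(u_h)\le0$ is
$\sum_h(-\lambda_j(u_h))\le-1$. Thus each of the $2^d$ patterns of truth values
is a system of the form~\eqref{eq:ineq}, and $d$, $A$, and $s$ are bounded by a
computable function of~$m$. For the first item, add up the counts of the
winning patterns.

For the second item, let $u$ in the definition of $f_i$ range only over the
votes obtained by shifting $p$ forward. In the destructive case, shift $p$
backward instead and add up the losing patterns.

The probability in the third item is
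$\sum_r\phi^rN_r\big/\sum_r\phi^r|R(E,r)|$, where $N_r$ is the answer to \SB{}
for radius~$r$.
\end{proof}

With arbitrary unary prices, the number of types is no longer bounded in terms
of~$m$. Our last result shows that the factor $s^{O(m)}$ in
Theorem~\ref{thm:fpt} cannot be improved to $f(m)s^{O(1)}$ unless
$\fpt=\sharpw$. For rules with polynomial scores, a running time of
$f(m)|I|^{o(m)}$ would let us count $k$-cliques in time $f'(k)|G|^{o(k)}$.

\begin{theorem}\label{thm:prices}
For every nontrivial scoring rule $\calR$, the problem $\calR$~\SB{} with unary
prices is $\sharpw$-hard when parameterized by the number of candidates. More
precisely, multicolored $k$-cliques can be counted in polynomial time using
queries with $2k+O(1)$ candidates.
\end{theorem}
\begin{proof}
Let the classes be $V_1,\dots,V_k$. After adding isolated vertices, we may
identify each of them with~$[\nu]$, where $\nu\ge2$.

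\paragraph{Step 1: From cliques to flows.}
Let $\kappa(u)=u+(k\nu+1)u^2$ and $M=k\,\kappa(\nu)+1$. For
$u,u_1,\dots,u_k\in[\nu]$, we have
\begin{equation}\label{eq:behrend}
\kappa(u_1)+\dots+\kappa(u_k)=k\,\kappa(u)\quad\Longrightarrow\quad
u_1=\dots=u_k=u .
\end{equation}
Indeed, reducing modulo $k\nu+1$ gives $\sum_iu_i=ku$. Then
$\sum_iu_i^2=ku^2$, and so $\sum_i(u_i-u)^2=0$.

We form an acyclic digraph on the set
$X=\{\mathsf{in},\mathsf{out},a_1,\dots,a_k,b_1,\dots,b_k\}$. Each arc $e$ has
a list $S_e$ of allowed flow values. Below, $u$ and $u'$ range over $[\nu]$, and
$h$ ranges over $\{0,\dots,M-1\}$.
\begin{enumerate}
\item For $i,i'\in[k]$, the arc $(a_i,b_{i'})$ allows the value
  $\kappa(u)+M\kappa(u')$ if $i=i'$ and $u=u'$, or if $i\ne i'$ and $u\in V_i$
  is adjacent to $u'\in V_{i'}$.
\item Each arc $(\mathsf{in},a_i)$ allows all values $k\kappa(u)+Mh$.
\item Each arc $(b_i,\mathsf{out})$ allows all values $h+Mk\kappa(u')$.
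\item The arc $(\mathsf{in},\mathsf{out})$ allows $0,1,\dots,kM^2$.
\end{enumerate}
We require the net inflow at each vertex $c$ to be $t_c$, where
$t_{\mathsf{out}}=kM^2$, $t_{\mathsf{in}}=-kM^2$, and $t_c=0$ otherwise.

When we add up the values on the $k$ arcs leaving $a_i$, or on those
entering~$b_{i'}$, there are no carries in base~$M$. By~\eqref{eq:behrend},
conservation at $a_i$ forces all arcs at $a_i$ to use the same~$u$, and it
determines $h$ on the arc $(\mathsf{in},a_i)$. Likewise, all arcs at $b_{i'}$
use the same~$u'$. The arcs $(a_i,b_i)$ make the two choices agree, and the
other arcs $(a_i,b_{i'})$ check adjacency. The value on
$(\mathsf{in},\mathsf{out})$ is then determined, and it is allowed, because
each arc $(\mathsf{in},a_i)$ carries less than~$M^2$. So the allowed flows are
in bijection with the multicolored cliques.

If some list is empty, then the answer is zero. Otherwise, subtract from each
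list its minimum and adjust the numbers $t_c$ accordingly. Now $0\in S_e$ for
every arc, and still $\sum_ct_c=0$. With $\Psi_e(\xi)=\sum_{h\in S_e}\xi^h$, the
number of cliques is
\begin{equation}\label{eq:flows}
\Bigl(\,\prod_{e=(a,b)}\Psi_e(y_b/y_a)\Bigr)[t].
\end{equation}
Let $T=\nu+\sum_c|t_c|$, which is polynomial in $k$ and~$\nu$. In an acyclic
digraph, a nonnegative flow with net inflows $t$ sends at most $T$ units along
any arc. Hence \eqref{eq:flows} does not change if we replace each $\Psi_e$ by
a polynomial congruent to it modulo~$\xi^{T+1}$.

\paragraph{Step 2: From lists to linear factors.}
Fix a prime $P>T$. For each arc $e$, we find exponents
$\mu_{e,1},\dots,\mu_{e,T}\in\{0,\dots,P-1\}$ such that
\begin{equation}\label{eq:factors}
\Theta_e(\xi):=\prod_{i=1}^T(1+i\xi)^{\mu_{e,i}}\equiv\Psi_e(\xi)
\pmod{P,\ \xi^{T+1}} .
\end{equation}
In the power series $\Theta_e'/\Theta_e$, the coefficient of $\xi^{h-1}$ is
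$(-1)^{h-1}\sum_i\mu_{e,i}\,i^h$. The Vandermonde matrix $(i^h)_{i,h\in[T]}$ is
invertible modulo~$P$. So, by solving a linear system, we can ensure that
$\Theta_e'/\Theta_e\equiv\Psi_e'/\Psi_e$ modulo $P$ and~$\xi^T$. Then
$\Theta_e/\Psi_e$ has constant term $1$, and its derivative vanishes modulo $P$
and~$\xi^T$. As $P>T$, this implies~\eqref{eq:factors}.

\paragraph{Step 3: From linear factors to voters.}
Let $\gamma$ be a primitive root modulo~$P$. For each $i\in[T]$, choose
$\omega(i)\in[P-1]$ with $\gamma^{\omega(i)}\equiv i\pmod P$. The candidates are
$X\cup\{p,z\}$ and the dummies.

For each arc $e=(a,b)$ and each $i\in[T]$, we create $\mu_{e,i}$ \emph{arc
voters}. They rank $a$ and $b$ at positions $j$ and $j+1$, and they have price
$\omega(i)$ for swapping these two candidates. Let $\Omega$ be the sum of these
prices over all arc voters. We add the voters from Lemma~\ref{lem:scores}, with
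$t_c=0$ for $p$ and the dummies. All prices not specified so far are set to
$\Omega+1$.

With a budget of at most $\Omega$, each arc voter either makes his or her one
cheap swap or does nothing, and no other vote changes. Candidate $p$ wins
exactly if each $c\in X$ has a net gain of at most $g\,t_c$ points. Both the
gains and the numbers $t_c$ sum to zero, so all these inequalities must be
tight. Thus, if $N_r$ is the answer for budget~$r$, then
\[
\sum_{r=0}^{\Omega}N_r\gamma^r\equiv
\Bigl(\,\prod_{e=(a,b)}\Theta_e(y_b/y_a)\Bigr)[t]\pmod P .
\]
By \eqref{eq:flows} and~\eqref{eq:factors}, this is the number of cliques
modulo~$P$.

We repeat Steps 2 and~3 for the first $k$ primes greater than~$T$. These are
polynomially bounded, and their product exceeds $\nu^k$. The Chinese remainder
theorem then gives the number of cliques. All queries have polynomial size and
$2k+O(1)$ candidates.
\end{proof}

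\section{Conclusions}

For the swap radius and for the number of candidates, the complexity of \SB{}
does not depend on which nontrivial scoring rule is used. A small radius never
makes the problem tractable (unless $\fpt=\sharpw$). A small number of
candidates always does for unit prices, and never does for unary ones.

Two questions remain. We have not classified the scoring rules for the
parameterization by the number of voters, where Plurality and Borda are known
to behave differently~\cite{BBFN}. We also do not know whether the factor
$2^{O(m^2\log m)}$ in Theorem~\ref{thm:fpt} can be lowered to $2^{O(m)}$, even
for Plurality.

\appendix

\section{Missing Proof from Section~\ref{sec:results}}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
We may assume that $r\ge1$. A \emph{slot} is a pair consisting of a voter and a
position. An election in $R(E,r)$ arises by permuting the positions within each
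vote. Cut each such permutation after every $i$ for which it maps $[i]$ onto
itself. We call the resulting intervals of length at least two \emph{blocks}.

The permutation of a block of length $h$ cannot be cut further, so producing it
requires each of the $h-1$ adjacent swaps within the block. Hence an election
in $R(E,r)$ corresponds to a unique family of $b\le r$ disjoint blocks, each
with an uncuttable permutation, that have $r$ inversions in total. These blocks
cover at most $2r$ slots. For each $b$, we count the solutions together with an
ordering of their blocks, and divide by~$b!$.

\paragraph{Branching.}
We go through all possibilities for the following data:
\begin{enumerate}
\item The sequence of the $b$ permutations. It defines a set of at most $2r$
  \emph{formal slots}.
\item The partition of the formal slots into \emph{classes}, according to the
  candidate who occupies them in~$E$.
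\item The final score $S\in\{0,\dots,n\alpha_1\}$ of~$p$. A candidate $c\ne p$
  is \emph{heavy} if $\score_E(c)>S$, and \emph{light} otherwise.
\item A label for each class, saying whether its candidate is $p$, heavy, or
  light.
\end{enumerate}
We keep a branch only if it satisfies two conditions. First, there must be as
many heavy classes as heavy candidates. Second, either exactly one class is
labeled $p$, or none is and $\score_E(p)=S$. In a solution, every heavy
candidate must lie in some block. Thus each ordered solution belongs to exactly
one of the branches that we keep. There are $f(r)|I|^{O(1)}$ branches.

\paragraph{Constraints.}
Fix a branch. For each formal slot, we introduce a variable that ranges over
the actual slots. For each class, we introduce a variable that ranges over the
candidates with the right label. Once a formal slot has been placed, the branch
determines how many points its occupant gains or loses there. For each class,
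we list its formal slots in some order and introduce variables for the partial
sums of these changes. They range over the integers of absolute value at most
$2r\alpha_1$. We impose the following constraints:
\begin{enumerate}
\item Consecutive formal slots of a block are placed at consecutive positions
  of one vote.
\item Each placed slot is occupied in $E$ by the candidate chosen for its
  class.
\item Each partial sum equals the previous one (zero for the first) plus the
  change at the next slot.
\item For each class, the original score of its candidate plus the last partial
  sum is at most $S$, with equality for the class labeled~$p$.
\end{enumerate}
These are $O(r)$ constraints, each on at most three variables, and all domains
have polynomial size.

Consider the satisfying assignments in which the slot variables are pairwise
distinct and the class variables are pairwise distinct. In such an assignment,
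each candidate who belongs to no class is light, or is $p$ and has score~$S$.
The partial sums are determined by the other variables. Hence these assignments
are in bijection with the ordered solutions in the branch.

\paragraph{Removing distinctness.}
We apply M\"obius inversion on the partition lattices of the slot variables and
of the class variables. This expresses the desired number as an integer
combination of $f(r)$ numbers of satisfying assignments, without distinctness
conditions, of systems obtained by identifying variables. Identification does
not increase the number of constraints or their arities.

Each such system is an instance of \CS{} whose pattern is the incidence graph
of variables and constraints. The host vertices for a variable are its values,
and the host vertices for a constraint are its satisfying tuples. Each tuple is
adjacent to the values that it contains. The pattern has $O(r)$ edges, and the
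host has size $f(r)|I|^{O(1)}$.
\end{proof}

\end{document}
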